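# Korenblum's constant is algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_2$ be the optimal radius in Korenblum's maximum principle for the Bergman space. We prove that extremal pairs exist, that every extremal pair consists of derivatives of rational functions, and that $c_2$ is an algebraic number. We give a terminating, though impractical, procedure for finding its minimal polynomial. A separate curvature argument gives $c_2\ge 0.5958\ldots$ without computer assistance; the previous record was $0.52755$. That argument also determines the optimal radius for every radially weighted Fock space.

## 1. Introduction

Let $dA=dx\,dy/\pi$, $D_r=\{|z|<r\}$, $\mathbb D=D_1$, $\mathbb T=\partial\mathbb D$ and $A_c=\{c<|z|<1\}$. The Bergman space $A^2$ has norm $\|f\|^2=\int_{\mathbb D}|f|^2dA$. A radius $c\in(0,1)$ is *admissible* if
$$f,g\in A^2,\quad |f|\le|g|\text{ on }A_c\qquad\Longrightarrow\qquad\|f\|\le\|g\|.$$
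*Korenblum's constant* $c_2$ is the supremum of the admissible radii. The pair $f\equiv c$, $g=z$ shows that $c_2\le1/\sqrt2$. An *extremal pair* consists of linearly independent $f,g\in A^2$ with $|f|\le|g|$ on $A_{c_2}$ and $\|f\|=\|g\|$.

### Previous results

Korenblum [7] conjectured that $c_2>0$, and Hayman [5] proved $c_2\ge0.04$. Later lower bounds include $0.157$ (Hinkkanen [6], for all $A^p$ with $p\ge1$), $0.21$ (Schuster [8]), $0.3554$ (Wang [10]) and $0.4263$ (Wikström [12]). The best known bounds are
$$0.52755\le c_2<0.6778995 .$$
The upper bound is due to Wang [9]. The lower bound is a computer-assisted theorem of Wikström [14], who also shows that his criterion cannot reach $0.527558$.

Chakraborty and Solynin [4] studied related extremal problems at a fixed radius, and the approximation of $c_2$ by its analogues for polynomials of degree $n\to\infty$. To our knowledge, neither the existence nor the form of extremal pairs in the above sense was known, and $c_2$ was not known to solve any finite-dimensional problem.

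For the Gaussian Fock space, Wikström [13] found the optimal radius and all extremal pairs, answering a question of Wee and Le [11]. He also found the radius for non-increasing radial weights and some others. He left general radial weights open, and noted that no description of extremal pairs is available for the Bergman space.

### New results

**Theorem 1.**

(a) *The radius $c_2$ is admissible, and extremal pairs exist.*

(b) *If $(f,g)$ is any extremal pair, then $f$ and $g$ are derivatives of rational functions with no poles in $\overline{\mathbb D}$. Moreover, $|f/g|=1$ on all of $\mathbb T$, while on the circle $|z|=c_2$ the equality $|f/g|=1$ holds on a finite non-empty set.*

(c) *The number $c_2$ is algebraic.*

(d) *The procedure in Section 6 terminates and returns the minimal polynomial of $c_2$ and an isolating interval.*

**Theorem 2.** *Let $c_*=0.5958\ldots$ be the root in $(0,1)$ of*
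$$c^3\Bigl(1+\frac{\pi^2}{\log^2c}\Bigr)=8 .$$
*If $2\le p<\infty$, $f,g\in A^p$ and $|f|\le|g|$ on $A_{c_*}$, then $\|f\|_{A^p}\le\|g\|_{A^p}$. In particular, $c_2\ge c_*$.*

**Theorem 3.**

(a) *Let $\mu$ be a positive rotation-invariant measure on $\mathbb C$ such that $m_0=\mu(\mathbb C)$ and $m_1=\int|z|^2d\mu$ are finite and positive, and let $R>0$. The implication*
$$|f|\le|g|\text{ for }|z|>R\quad\Longrightarrow\quad\int|f|^2d\mu\le\int|g|^2d\mu$$
*holds for all entire $f,g\in L^2(\mu)$ if and only if $R^2\le m_1/m_0$.*

(b) *Let $c_2(\alpha)$ be Korenblum's constant for the Bergman space with weight $(1-|z|^2)^\alpha$. Then $\sqrt{\alpha+2}\;c_2(\alpha)\to1$ as $\alpha\to\infty$.*

Theorem 3(a) contains all the optimal radii found in [13] and answers the question posed there.

### What is not proved

We do not identify the algebraic number $c_2$. The procedure in Theorem 1(d) is far too large to run. There is a natural candidate. The value in Wang's upper bound comes from the pair
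$$f=\Bigl(\frac{4z}{6-z^{10}}\Bigr)',\qquad g=\Bigl(\frac{3z^2}{6-z^{10}}\Bigr)',\qquad \frac fg=\frac{2+3z^{10}}{z(3+2z^{10})}.$$
Here $\|f\|^2=\|g\|^2=\frac59(\frac{36}{35})^2$, and $|f|\le|g|$ on $A_c$ when $c=0.677899\ldots$ is the root in $(0,1)$ of $2c^{11}-3c^{10}+3c-2$. This pair has exactly the form required by Theorem 1(b), and we conjecture that it is extremal. By Theorem 1(d), the conjecture can in principle be decided by a finite computation.

### Notation

For a pair $(f,g)$ we always write
$$G=|g|^2-|f|^2,\qquad \omega=f/g,\qquad W=f'g-fg',$$
and $G_\pm=\max(\pm G,0)$. The mean of a function $s$ over the circle $|z|=r$ is $\langle s\rangle_r$. Integrals are over $\mathbb D$ and with respect to $dA$ unless indicated otherwise.

## 2. A Wronskian inequality

Applying the Schwarz–Pick lemma to $\omega$ where $|\omega|<1$ is standard in this subject [6, 8, 13], and it bounds $G$ from below by a multiple of $|W|$. The new point is that $W$ also controls the negative part of $G$ in the inner disk, however many poles $\omega$ has there. The proof adapts Ahlfors' proof of the Schwarz lemma [1].

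**Lemma 2.1.** *Let $f,g$ be holomorphic near $\overline{D_R}$, with $G\ge0$ and $W\ne0$ on $|z|=R$. Let $U$ be the harmonic function in $D_R$ with boundary values $\log|W|$. Then*
$$-G(z)\le e^{U(z)}\,\frac{R^2-|z|^2}{R}\qquad(z\in D_R).$$

*Proof.* Put $V=-G$. Expanding gives
$$V\,\partial\bar\partial V-|\partial V|^2=(|f|^2-|g|^2)(|f'|^2-|g'|^2)-|f'\bar f-g'\bar g|^2=-|W|^2 .$$
Hence $\partial\bar\partial\log V=-|W|^2/V^2$ where $V>0$. For $S>R$, the function $\lambda=(S^2-|z|^2)/S$ satisfies $\partial\bar\partial\log\lambda=-1/\lambda^2$.

The function $Ve^{-U}/\lambda$ is continuous on $\overline{D_R}$ and non-positive on the boundary. If its maximum is positive, it is attained at an interior point, where
$$0\ge\partial\bar\partial\log\frac{Ve^{-U}}{\lambda}=-\frac{|W|^2}{V^2}+\frac1{\lambda^2}.$$
At that point $V\le|W|\lambda\le e^U\lambda$, because $\log|W|$ is subharmonic. So the maximum is at most $1$. Let $S\downarrow R$. ∎

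For $0<c<L\le\infty$ define
$$\rho_{c,L}(r)=\frac{r^2-c^2}{c}\quad(0\le r\le c),\qquad
\rho_{c,L}(r)=\inf_\psi\frac{1-|\psi(r)|^2}{|\psi'(r)|}\quad(c<r<L),$$
where $\psi$ ranges over the holomorphic maps of $\{c<|z|<L\}$ into $\mathbb D$.

**Proposition 2.2.** *Let $f,g$ be holomorphic in $D_L$, with $|f|\le|g|$ for $c<|z|<L$, and let $2\le p<\infty$. There is a constant $K\ge0$, independent of $r$, such that*
$$\bigl\langle|g|^p-|f|^p\bigr\rangle_r\ge K\rho_{c,L}(r)\qquad(0\le r<L).$$

*Proof.* If $f,g$ are linearly dependent, then $|f|\le|g|$ everywhere and we take $K=0$. Otherwise $W\not\equiv0$ and $\omega$ maps the annulus into $\mathbb D$. Put $s=\frac p2|f|^{p-2}$, with $s=1$ if $p=2$. By convexity, $|g|^p-|f|^p\ge sG$. Let $K=\langle s|W|\rangle_c$.

For $|z|=r>c$ we have $G=|g|^2(1-|\omega|^2)\ge\rho_{c,L}(r)|W|$, since $W=g^2\omega'$. The function $s|W|$ is subharmonic, so its means increase with $r$. Thus $\langle sG\rangle_r\ge K\rho_{c,L}(r)$.

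For $r\le c$, choose $R\in(c,L)$ with $W\neq0$ on $|z|=R$. Lemma 2.1 and the subharmonicity of $se^U$ give
$$\langle sG\rangle_r\ge-\frac{R^2-r^2}{R}\langle se^U\rangle_r\ge-\frac{R^2-r^2}{R}\langle s|W|\rangle_R .$$
Let $R\downarrow c$. ∎

Consequently, $c$ is admissible for a rotation-invariant measure $\mu$ on $D_L$ whenever
$$\int\rho_{c,L}(|z|)\,d\mu(z)\ge0. \tag{2.1}$$

*Proof of Theorem 2.* Let $\ell=\log(1/c)$. The Schwarz–Pick lemma for $\psi(e^{-w})$ on the strip $0<\operatorname{Re}w<\ell$ gives
$$\rho_{c,1}(r)\ge\frac{2\ell r}{\pi}\sin\Bigl(\frac\pi\ell\log\frac1r\Bigr)\qquad(c<r<1). \tag{2.2}$$
Therefore
$$\int_0^1\rho_{c,1}(r)\,2r\,dr\ge-\frac{c^3}2+\frac{4\ell}\pi\int_0^\ell e^{-3t}\sin\frac{\pi t}\ell\,dt=-\frac{c^3}{2}+\frac{4(1+c^3)}{9+\pi^2/\ell^2}.$$
The right side is non-negative exactly when $c^3(1+\pi^2/\ell^2)\le8$. This expression increases with $c$, so the condition is $c\le c_*$. ∎

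As a check by hand, for $c=0.595$ we have $c^3<0.211$ and $\ell>0.519$, so $c^3(1+\pi^2/\ell^2)<0.211\cdot37.7<8$.

*Proof of Theorem 3.* (a) A bounded holomorphic function $\psi$ on $|z|>R$ extends to $\infty$. The Schwarz–Pick lemma for $\psi(R/w)$ shows that $\rho_{R,\infty}(r)=(r^2-R^2)/R$ for all $r\ge0$. So (2.1) reads $m_1\ge R^2m_0$. The pair $f\equiv R$, $g=z$ of [11] shows that this condition is necessary.

(b) Put $L=\sqrt{\alpha+2}$. The same pair gives $Lc_2(\alpha)\le1$. Rescale $\mathbb D$ to $D_L$. The weight becomes $w_\alpha=(1-|z|^2/L^2)^\alpha$, which tends to $e^{-|z|^2}$.

Fix $R<1$. In the definition of $\rho_{R,L}(r)$ we may require $\psi(r)=0$, so Montel's theorem gives $\liminf_{L\to\infty}\rho_{R,L}(r)\ge\rho_{R,\infty}(r)$. Also $\rho_{R,L}w_\alpha\ge-R\mathbf 1_{D_R}$ for $\alpha\ge0$. By Fatou's lemma,
$$\liminf_{\alpha\to\infty}\int_{D_L}\rho_{R,L}(|z|)\,w_\alpha\,dA\ge\frac{1-R^2}{R}>0 .$$
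Hence $Lc_2(\alpha)\ge R$ for large $\alpha$. ∎

## 3. Existence of minimizers

From now on $c=c_2$, so that $1/2<c<3/4$.

The natural compactness argument controls $G$ but not $\|f\|$ or $\|g\|$, so we first work in a larger class. Let $\mathcal D$ be the set of all pairs of holomorphic functions in $\mathbb D$ with $G\ge0$ on $A_c$. For such a pair,
$$I(f,g)=\int G\in(-\infty,+\infty]$$
is well defined. A *minimizer* is a linearly independent pair in $\mathcal D$ with $I=0$. The extremal pairs are exactly the minimizers that lie in $A^2\times A^2$.

**Lemma 3.1.** *Let $(f,g)\in\mathcal D$ be linearly independent. Then $\omega$ is holomorphic in a neighbourhood of $\{c\le|z|<1\}$, $|\omega|<1$ on $A_c$, and for some $\delta>0$,*
$$1-|\omega(z)|^2\ge\delta(1-|z|)\qquad\text{near }\mathbb T. \tag{3.1}$$
*If $I(f,g)<\infty$, then*
$$\int(1-|z|)\,(|f|^2+|g|^2)<\infty. \tag{3.2}$$

*Proof.* The function $\omega$ is meromorphic and non-constant in $\mathbb D$, and it is bounded by $1$ on $A_c$. This gives the first two assertions. Fix $r_0\in(c,1)$. By the minimum principle, the positive superharmonic function $1-|\omega|^2$ dominates a positive multiple of $\log(1/|z|)$ on $r_0\le|z|<1$. This proves (3.1). Then (3.2) follows from $G=|g|^2(1-|\omega|^2)$ and $|f|\le|g|$ on $A_c$. ∎

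**Lemma 3.2.** *$I\ge0$ on $\mathcal D$. In particular, $c_2$ is admissible.*

*Proof.* We may assume that $f,g$ are independent and $I<\infty$. By Lemma 3.1 there is $C$ such that, for small $t>0$ and $r=1-t$,
$$|\omega(z)|\le1+Ct\qquad\text{for }r^2c\le|z|<1 .$$
Thus the bounded functions $f(rz)$ and $(1+Ct)g(rz)$ satisfy the domination hypothesis on $A_{rc}$. Since $rc<c_2$,
$$0\le\int_{D_r}G+(2Ct+C^2t^2)\int_{D_r}|g|^2 .$$
We have $t\mathbf 1_{D_r}\le1-|z|$, so the last term tends to $0$ with $t$, by (3.2) and dominated convergence. ∎

**Lemma 3.3.** *A minimizer exists.*

*Proof.* Take $t_n\downarrow c$ with $c<t_n<3/4$. There are $f_n,g_n\in A^2$ with $G_n\ge0$ on $A_{t_n}$ and $\int G_n<0$. Each such pair is linearly independent. Scale it so that $\int(G_n)_-=1$. Then $\int(G_n)_+\le1$.

For $|a|<1$, the substitution
$$(f,g)\mapsto(1-|a|^2)^{-1/2}\,(f-ag,\;g-\bar af) \tag{3.3}$$
leaves $G$ unchanged. We may therefore assume that $\omega_n(7/8)=0$.

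By the Schwarz–Pick lemma on $A_{3/4}$, for each compact $E\subset A_{3/4}$ there is $\delta_E>0$ such that $1-|\omega_n|^2\ge\delta_E$ on $E$ for all $n$. Hence
$$\int_E|f_n|^2\le\int_E|g_n|^2\le1/\delta_E. \tag{3.4}$$
So $f_n$ and $g_n$ are locally uniformly bounded in $A_{3/4}$, and by the maximum principle also in $\mathbb D$.

A subsequence converges locally uniformly to a pair $(f,g)\in\mathcal D$. The functions $(G_n)_-$ are supported in $\overline{D_{3/4}}$, so $\int G_-=1$. Fatou's lemma gives $\int G_+\le1$. By Lemma 3.2, $I(f,g)=0$. Since $G$ takes both signs, $f$ and $g$ are independent. ∎

## 4. The quotient of a minimizer is rational

Fix a minimizer $(f,g)$ and put
$$u=g-f,\qquad H=\frac{g+f}{g-f}=\frac{1+\omega}{1-\omega}.$$
Then $G=|u|^2\operatorname{Re}H$. The function $H$ is meromorphic in $\mathbb D$ and holomorphic in $A_c$, where $\operatorname{Re}H\ge\frac14(1-|\omega|^2)>0$.

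The functional $I$ is linear in $H$ and quadratic in $u$. We vary both at once.

**Lemma 4.1.** *Let $x,y$ be real harmonic functions in $\mathbb D$ such that $x|u|^2$ and $y|u|^2$ are integrable and*
$$|y|\le\operatorname{Re}H+x\qquad\text{on }A_c .$$
*Then, for every bounded holomorphic $\chi$ and every real $t$,*
$$2t\int y\,(\operatorname{Re}\chi)\,|u|^2\le t^2\int G|\chi|^2+\int x|u|^2(1+t^2|\chi|^2).$$

*Proof.* Let $Y$ and $\varphi$ be holomorphic in $\mathbb D$. For the pair $\bigl(\varphi(f+uY/2),\,\varphi(g+uY/2)\bigr)$, the difference of squared moduli is $(G+|u|^2\operatorname{Re}Y)|\varphi|^2$. Choose $\operatorname{Re}Y=x\mp y$ and $\varphi=1\pm t\chi$. Both pairs belong to $\mathcal D$, so Lemma 3.2 gives
$$\int\bigl(G+(x\mp y)|u|^2\bigr)\,|1\pm t\chi|^2\ge0 .$$
Add the two inequalities and use $\int G=0$. ∎

We first show that, unlike in the Fock space, the domination cannot be tight on the whole inner circle. The proof uses a high-frequency perturbation, in the spirit of the known examples showing that $c_2<1/\sqrt2$ (see [7, 9]).

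**Proposition 4.2.** *The equality $|\omega|=1$ holds at only finitely many points of the circle $|z|=c$.*

*Proof.* Suppose not. By real analyticity, $|\omega|=1$ on the whole circle, and by reflection $\omega$ is rational. It has no poles on $\overline{A_c}$. If $|\omega|=1$ on all of $\mathbb T$ as well, the two reflections would give $\omega(c^2z)=\omega(z)$, and $\omega$ would be constant. So $1-|\omega|^2$ has only finitely many zeros $\zeta_j$ on $\mathbb T$. Let $k$ bound their orders, and put
$$b(z)=2\prod_j\bigl(1-(\bar\zeta_jz)^m\bigr)^k ,$$
where $m$ is so large that $\operatorname{Re}b\ge1$ on $|z|=c$. An empty product equals $1$.

On $\mathbb T$ we have $|b|\le C(1-|\omega|^2)$. Both sides are Lipschitz on $\overline{A_c}$, so by (3.1) the same inequality holds in $\mathbb D$ near $\mathbb T$, with a larger $C$. There $|b||u|^2\le4|b||g|^2\le4CG$. Hence $|b||u|^2$ is integrable.

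Let $B=\max_{|z|=c}|b|$. For $n\ge1$ and $\lambda\in\{1,i\}$ put
$$\chi=\lambda z^nb,\qquad y=\varepsilon\operatorname{Re}\chi,\qquad x=\varepsilon Bc^n\operatorname{Re}b .$$
Here $\varepsilon>0$ is independent of $n$ and satisfies $\varepsilon(B+1)|b|\le\frac14(1-|\omega|^2)$ on $\mathbb T$. On $|z|=c$ we have $|y|\le x$. So the superharmonic functions $\frac14(1-|\omega|^2)+x\pm y$ are non-negative on both boundary circles, and therefore on $A_c$. Lemma 4.1 applies and gives, for $0<t\le1$,
$$t\int(\operatorname{Re}\chi)^2|u|^2\le C'(t^2+c^n),$$
with $C'$ independent of $n$ and $t$. Take $t=c^{n/2}$ and add the cases $\lambda=1$ and $\lambda=i$:
$$\int|z|^{2n}|bu|^2\le4C'c^{n/2}\qquad(n\ge1).$$
This forces $bu=0$ on $c^{1/4}<|z|<1$, which is false. ∎

Multiplying $f$ by a unimodular constant, we may now assume that $\omega\ne1$ on $|z|=c$. Then $H$ is holomorphic near that circle. The function $\theta\mapsto\operatorname{Re}H(ce^{i\theta})$ is real analytic, non-negative and not identically zero. Let $Z$ be its number of zeros in one period, counted with multiplicity.

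The function $H$ has finitely many poles in $\mathbb D$, say $N$ with multiplicity, all in $D_c$. Let $\Pi$ be the sum of its principal parts, and let $H_0(z)=\Pi(z)-\overline{\Pi(1/\bar z)}$. This is a rational function of degree $2N$ with $\operatorname{Re}H_0=0$ on $\mathbb T$.

The difference $H-H_0$ is holomorphic in $\mathbb D$, and its real part has non-negative lower limit at $\mathbb T$. By the minimum principle and Herglotz's theorem,
$$H(z)=H_0(z)+i\gamma+\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta) \tag{4.1}$$
for a real number $\gamma$ and a finite measure $\nu\ge0$. We write $\mathcal P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$ for the Poisson kernel and $\mathcal P[\nu]$ for the Poisson integral.

**Proposition 4.3.** *The support of $\nu$ has at most $Z$ points.*

*Proof.* Suppose it has more. Then the real trigonometric polynomials span a subspace of $L^1(\nu)$ of real dimension greater than $Z$. Imposing $Z$ real linear conditions, we find a real trigonometric polynomial $\kappa$ with $\kappa\nu\neq0$ such that $y=\mathcal P[\kappa\nu]$, restricted to $|z|=c$, vanishes at each zero of $\operatorname{Re}H$ to at least the same order. After scaling $\kappa$, we have $|\kappa|\le1$ on $\mathbb T$ and $|y|\le\operatorname{Re}H$ on $|z|=c$.

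The harmonic functions
$$\operatorname{Re}H\pm y=\operatorname{Re}H_0+\mathcal P[(1\pm\kappa)\nu]$$
have non-negative lower limits at $\mathbb T$. Thus $|y|\le\operatorname{Re}H$ on $A_c$, and in particular $y|u|^2$ is integrable. Apply Lemma 4.1 with $x=0$ and $\operatorname{Re}\chi(z)=y(rz)$, and let $t\to0$ from both sides. We get
$$\int y(z)\,y(rz)\,|u(z)|^2\,dA(z)=0\qquad(0<r<1). \tag{4.2}$$

To let $r\to1$ we need an integrable lower bound for the integrand. For $\zeta,\xi\in\mathbb T$,
$$\kappa(\zeta)\kappa(\xi)\ge-\tfrac14\bigl(\kappa(\zeta)-\kappa(\xi)\bigr)^2\ge-C|\zeta-\xi|^2 .$$
Also $|\xi-z|\le|\xi-rz|+(1-r)\le2|\xi-rz|$, so $\mathcal P_{rz}(\xi)\le4/|\xi-z|^2$. Hence
$$|\zeta-\xi|^2\,\mathcal P_z(\zeta)\mathcal P_{rz}(\xi)\le8\,\frac{(|\zeta-z|^2+|\xi-z|^2)(1-|z|^2)}{|\zeta-z|^2|\xi-z|^2}=8\bigl(\mathcal P_z(\xi)+\mathcal P_z(\zeta)\bigr).$$
Integrating against $d\nu(\zeta)\,d\nu(\xi)$ gives
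$$y(z)\,y(rz)\ge-16C\,\nu(\mathbb T)\,\mathcal P[\nu](z).$$
Near $\mathbb T$ we have $\mathcal P[\nu]=\operatorname{Re}H+O(1-|z|)$. Since $G$ is integrable, (3.2) shows that $\mathcal P[\nu]|u|^2$ is integrable.

Fatou's lemma therefore applies in (4.2) and gives $\int y^2|u|^2\le0$. So $y\equiv0$ and $\kappa\nu=0$, a contradiction. ∎

**Corollary 4.4.** *The function $\omega$ is rational of degree at most $Z+2N$, and $|\omega|=1$ on $\mathbb T$. Moreover, $|\omega|=1$ at some point of the circle $|z|=c$.*

*Proof.* By (4.1) and Proposition 4.3, $H$ is rational of degree at most $Z+2N$, and it is purely imaginary on $\mathbb T$ away from its poles. This gives the first sentence.

Suppose $Z=0$. Then $\nu=0$, so $\langle\operatorname{Re}H\rangle_r\to0$ as $r\to1$. But for $c<r<1$ this mean is positive, and it is independent of $r$ because $H$ is holomorphic in $A_c$. Hence $Z>0$. ∎

## 5. The minimizer itself is rational

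Let $F$ and $\Gamma$ be the primitives of $f$ and $g$ that vanish at $0$. In terms of Taylor coefficients, (3.2) says precisely that $F$ and $\Gamma$ belong to the Hardy space $H^2$.

**Proposition 5.1.** *Let $d=\deg\omega$. Then $\Gamma$ and $F$ are rational, of degrees at most $4d$ and $6d$, and they have no poles in $\overline{\mathbb D}$.*

*Proof.* Write $\omega=P/Q$ with coprime polynomials of degree at most $d$. Then $f=Ph$ and $g=Qh$ with $h$ holomorphic in $\mathbb D$. On $\mathbb T$ we have $|P|=|Q|\ne0$. So the function $w=|Q|^2-|P|^2$ is $O(1-|z|)$, and $\int(1-|z|)|h|^2<\infty$ by (3.2).

For $j\ge0$ and $\tau\in\mathbb C$, the pair $\bigl(P(h+\tau z^j),\,Q(h+\tau z^j)\bigr)$ lies in $\mathcal D$. Hence $\int w|h+\tau z^j|^2\ge0$, with equality at $\tau=0$. It follows that
$$0=\int w\,h\,\bar z^j=\int\bigl(g\,\overline{Qz^j}-f\,\overline{Pz^j}\bigr).$$
Let $\sigma$ be normalized arc length. For any polynomial $\psi$, comparing Taylor coefficients gives
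$$\lim_{r\to1}\int_{D_r}g\,\bar\psi\,dA=\int_{\mathbb T}\Gamma\,\overline{z\psi}\,d\sigma,$$
and likewise for $f$ and $F$. Therefore
$$\int_{\mathbb T}(\Gamma\bar Q-F\bar P)\,\bar z^{\,j+1}\,d\sigma=0\qquad(j\ge0). \tag{5.1}$$

Define the polynomials $P^*(z)=z^d\overline{P(1/\bar z)}$ and $Q^*(z)=z^d\overline{Q(1/\bar z)}$. By (5.1), all Taylor coefficients of index greater than $d$ of the $H^2$ function $\Gamma Q^*-FP^*$ vanish. So this function is a polynomial of degree at most $d$.

Since $|P|=|Q|$ on $\mathbb T$, we have $PP^*=QQ^*$, that is, $\omega=Q^*/P^*$. Dividing by $P^*$, we see that
$$T=\omega\Gamma-F$$
is rational of degree at most $d$. Now differentiate. Since $\omega\Gamma'=F'$, we obtain $T'=\omega'\Gamma$. As $\omega$ is non-constant,
$$\Gamma=\frac{T'}{\omega'},\qquad F=\omega\Gamma-T .$$
These functions are rational, with the stated degree bounds. A rational function in $H^2$ has no poles in $\overline{\mathbb D}$. ∎

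*Proof of Theorem 1(a) and (b).* By Proposition 5.1, every minimizer is bounded and hence is an extremal pair. So (a) follows from Lemmas 3.2 and 3.3. Part (b) follows from Proposition 4.2, Corollary 4.4 and Proposition 5.1. ∎

## 6. Algebraicity and effective determination

We use the Tarski–Seidenberg theorem in the following form [2]. Suppose that a subset of $\mathbb R$ is defined by a first-order formula built from polynomial equations and inequalities in real variables with rational coefficients. Then it is a finite union of points and intervals. These points and the finite endpoints are algebraic, and an algorithm computes them from the formula.

For a complex $n\times n$ matrix $M$ of spectral radius less than $1$, and $\mathbf a,\mathbf b,\mathbf v\in\mathbb C^n$, put
$$f(z)=\mathbf a^{T}(1-zM)^{-2}\mathbf v,\qquad g(z)=\mathbf b^{T}(1-zM)^{-2}\mathbf v. \tag{6.1}$$
The $k$th Taylor coefficient of $f$ is $(k+1)\mathbf a^TM^k\mathbf v$. Hence
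$$\|f\|^2=\sum_{k\ge0}(k+1)|\mathbf a^TM^k\mathbf v|^2=(\mathbf a\otimes\bar{\mathbf a})^T(1-M\otimes\bar M)^{-2}(\mathbf v\otimes\bar{\mathbf v}), \tag{6.2}$$
and similarly for $g$. This is a rational function, with rational coefficients, of the real and imaginary parts of the data. It matters here that the *primitives* are rational, since the Bergman norm of a general rational function involves logarithms.

Let $S_n$ be the set of $t\in(0,1)$ for which there are $M,\mathbf a,\mathbf b,\mathbf v$ of size $n$ such that:

1. $\det(1-zM)\ne0$ for $|z|\le1$;
2. the pair (6.1) satisfies $W(z)\neq0$ for some $z\in\mathbb D$;
3. $|f|\le|g|$ on $A_t$;
4. $\|f\|=\|g\|$.

By (6.2), the Tarski–Seidenberg theorem applies to $S_n$. Padding with zeros shows that $S_n\subset S_{n+1}$.

*Proof of Theorem 1(c).* No $t<c_2$ lies in $S_n$. Indeed, the corresponding pair would be extremal and would satisfy $|\omega|<1$ on $|z|=c_2$, contrary to Corollary 4.4.

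Now take an extremal pair, and let $d=\deg\omega$. A rational function of degree $e$ that vanishes at $0$ and has no poles in $\overline{\mathbb D}$ can be written as $z\,\mathbf a^T(1-zM)^{-1}\mathbf v$, where $M$ is an $e\times e$ companion matrix of spectral radius less than $1$. Its derivative is $\mathbf a^T(1-zM)^{-2}\mathbf v$. Apply this to $F$ and $\Gamma$ and take the direct sum. By Proposition 5.1, the pair has the form (6.1) with $n\le10d$. Therefore
$$c_2=\min S_n\qquad\text{for all }n\ge10d, \tag{6.3}$$
and $c_2$ is algebraic. ∎

*Proof of Theorem 1(d).* By (6.3) and Corollary 4.4, it suffices to compute upper bounds for $Z$ and $N$. We do this by an exhaustive search over a compact set, a standard device of computable analysis [3].

*Step 1: a compact set.* Using (3.3) and scaling, normalize an extremal pair so that $\omega(7/8)=0$ and $\int G_-=\int G_+=1$. The constants in (3.4) are explicit, by (2.2). They give explicit rational numbers $B_j$ such that $|f|,|g|\le B_j$ on $|z|\le1-1/j$, for each $j\ge2$. By Cauchy's estimates, the $k$th Taylor coefficients of $f$ and $g$ have modulus at most
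$$\beta_k=\min_{2\le j\le k+2}B_j(1-1/j)^{-k}.$$
Let $\mathcal K$ be the set of all triples $(t,f,g)$, where $1/2\le t\le3/4$ and $f,g$ are arbitrary power series obeying these coefficient bounds. It is a compact product of an interval and disks. On each disk $\overline{D_r}$ with $r<1$, these series have explicit uniform tail bounds and Lipschitz constants.

*Step 2: a search.* Let $\gamma_m=\inf(S_m\cup\{3/4\})$. These numbers are computable and non-increasing, and they equal $c_2$ for large $m$. For $m\ge5$, let $\Lambda_m(t,f,g)$ be the largest of the five numbers
$$t-\gamma_m,\qquad \max_{t\le|z|\le1-1/m}(-G),\qquad \Bigl|\int_{D_{3/4}}G_--1\Bigr|,\qquad \int_{D_{1-1/m}}G_+-1,\qquad \max_{|z|=t}|G| .$$
The functions $\Lambda_m$ are continuous and non-negative on $\mathcal K$, and non-decreasing in $m$. By Step 1, $\min_{\mathcal K}\Lambda_m$ can be computed to any prescribed accuracy, by truncating the series and using a finite grid.

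We claim that $\min_{\mathcal K}\Lambda_m>0$ for some $m$. Otherwise, by compactness, all the $\Lambda_m$ vanish at one triple $(t,f,g)$. For this triple, $t\le c_2$, $G\ge0$ on $A_t$, $\int G_-=1\ge\int G_+$, and $G=0$ on $|z|=t$. By Lemma 3.2, $(f,g)$ is a minimizer. If $t<c_2$, this contradicts Corollary 4.4. If $t=c_2$, it contradicts Proposition 4.2. This proves the claim.

So, by computing $\min\Lambda_m$ to accuracy $1/m$ for $m=5,6,\dots$, we eventually find $m$ and a rational $\eta>0$ such that $\Lambda_m\ge\eta$ on $\mathcal K$. For a normalized extremal pair and $t=c$, the first four of the five numbers are at most $0$. Hence $G(z_0)\ge\eta$ at some point $z_0$ with $|z_0|=c$.

*Step 3: counting zeros.* The function
$$E(z)=g(z)\,\overline{g(c^2/\bar z)}-f(z)\,\overline{f(c^2/\bar z)}$$
is holomorphic and bounded by $2B_6^2$ on the annulus $0.9c<|z|<c/0.9$. On $|z|=c$ it equals $G=|u|^2\operatorname{Re}H$, so it has at least $Z$ zeros there, and $E(z_0)\ge\eta$. Compose $E$ with a covering map from $\mathbb D$ onto this annulus that sends $0$ to $z_0$. Since the annulus has a fixed modulus, Jensen's formula bounds $Z$ explicitly in terms of $B_6$ and $\eta$.

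Similarly, $|u|\le2B_6$ on $D_{5/6}$, and $|u(z_0)|\ge\eta/(2B_6)$ because $G\le|u||g+f|$. Jensen's formula bounds the number of zeros of $u$ in $D_{3/4}$, and hence bounds $N$.

We have thus computed an integer $n\ge10(Z+2N)$. By (6.3), $c_2=\min S_n$. Quantifier elimination for $S_n$, followed by factorization over $\mathbb Q$, returns the minimal polynomial of $c_2$ and an isolating interval. ∎
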